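\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}

\title[Almost Splitting Without Control on the Vector Field]{Bakry-\'Emery Almost Splitting Without Control on the Vector Field, and the Topology of Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The almost splitting theorem is proved for $n$-manifolds of almost nonnegative generalized $m$-Bakry-\'Emery Ricci curvature, $0<m<\infty$, with a H\"older rate and with no hypothesis on the vector field. Under a diameter bound alone, the fundamental group is almost nilpotent and the sharp inequality $b_1\le n$ holds. For $m\le4$ the Riemannian volume of balls is bounded independently of the vector field, and a volume lower bound then makes the fundamental group almost abelian. Both statements fail for $m>24$. As an application, noncollapsed low temperature vacuum horizons of positive Yamabe type obey the bound $b_1\le n-2$ known for extreme horizons.
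\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

How much of the topological rigidity of an extreme black hole survives at small positive temperature? Under standard hypotheses, a horizon cross-section is of positive Yamabe type \cite{GS,Ga}. At zero temperature much more is true. Khuri, Woolgar, and Wylie \cite{KWW} showed that in an $(n+2)$-dimensional stationary vacuum spacetime with $\Lambda\ge0$, the fundamental group of an extreme horizon contains $\Z^k$ with finite index, for some $k\le n-2$. Galloway, Khuri, and Woolgar \cite{GKW} obtained weaker restrictions at low temperature, assuming bounds on the rotation 1-form of the horizon and on its derivatives. Here we remove those assumptions and recover the zero temperature conclusion.

The link with comparison geometry is the generalized $m$-Bakry-\'Emery Ricci tensor of a metric $g$ and a 1-form $X$,
\[
\Ric_X^m(g)=\Ric(g)+\tfrac12\mathcal L_Xg-\tfrac1mX\otimes X .
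\]
On a cross-section $\mathcal H$ of a Killing horizon, the vacuum equations give
\begin{equation}\label{horizon}
\Ric_X^2(g)=\tfrac2n\Lambda g+2\kappa\chi ,
\end{equation}
where $\kappa$ is the surface gravity and $\chi$ is the transverse null second fundamental form \cite[Section 1]{GKW}. Let $\delta\ge0$ be such that the right-hand side is at least $-\delta g$. When $\Lambda\ge0$ one may take $\delta=2|\kappa|\sup|\chi|$, so small $\delta$ corresponds to low temperature.

\begin{theorem}\label{thmH}
Let $\mathcal H^n$ be a connected compact horizon cross-section in a stationary vacuum spacetime, with $\diam(\mathcal H)\le\mathcal D$ and $\delta$ as above. There are $\epsilon_0(n)>0$ and $\delta_0(n,\mathcal D,\mathcal V)>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\delta\mathcal D^2\le\epsilon_0$, then $\pi_1(\mathcal H)$ is almost nilpotent. In particular $\mathcal H$ is not a connected sum of two manifolds with nontrivial fundamental groups, unless both groups are $\Z_2$.
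\item[(ii)] If $\delta\mathcal D^2\le\epsilon_0$, then $b_1(\mathcal H)\le n$. If $\mathcal H$ is also of positive Yamabe type, then $b_1(\mathcal H)\le n-1$.
\item[(iii)] If $\Vol(\mathcal H)\ge\mathcal V$ and $\delta\le\delta_0$, then $\pi_1(\mathcal H)$ contains some $\Z^k$ with finite index. If $\mathcal H$ is also of positive Yamabe type, then $b_1(\mathcal H)\le k\le n-2$.
\item[(iv)] For any fixed $n,\delta,\mathcal D,\mathcal V$, only finitely many groups occur as $\pi_1(\mathcal H)$ with $\Vol(\mathcal H)\ge\mathcal V$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{GKW} the corresponding constants depend on a bound for $|X|+|\nabla\operatorname{div}X|$, connected sums are excluded only under a volume bound, and the general Betti number estimate is $n+2$. The value $n-2$ is attained by a near-extreme Kerr black hole times a flat torus.

The main tool is an almost splitting theorem. Throughout, manifolds are connected, complete, and of dimension $n\ge2$, the 1-form $X$ is smooth, $0<m<\infty$, $N=n+m$, and
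\begin{equation}\label{curv}
\Ric_X^m(g)\ge-\delta g,\qquad\delta\ge0 .
\end{equation}
For $X=0$, almost splitting is due to Cheeger and Colding \cite{CC}. For $m=\infty$ it was proved by Jaramillo \cite{J} and Wang and Zhu \cite{WZ} when $X$ has a bounded potential, and by Zhang and Zhu \cite{ZZ} when $X$ is small. For exact $X$ and finite $m$, it follows without a rate from Gigli's splitting theorem \cite{Gi}. For general $X$ the best result we know is \cite[Theorem 1.3]{GKW}, which requires a bound on $|X|+|\operatorname{div}X|$.

\begin{theorem}\label{thmS}
Let $(M,g,X)$ satisfy \eqref{curv}, and suppose that $p,q_\pm\in M$ obey
\begin{equation}\label{thin}
d(q_\pm,p)>L,\qquad d(q_-,p)+d(q_+,p)-d(q_-,q_+)<\epsilon .
\end{equation}
Then for each $r>0$ there is a length space $Y$ and a ball $B_r(0,y)\subset\R\times Y$ such that
\[
d_{GH}\big(B_r(p),B_r(0,y)\big)\le C(N)\,r\Big(\frac\epsilon r+\frac rL+r\sqrt\delta\Big)^{\frac1{64N+96}} .
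\]
\end{theorem}

The theorem is false for $m=\infty$, and an exponent depending only on $N$ must be $O(1/N)$; see Remark \ref{sharp}.

The proof in \cite{GKW} rests on volume comparison and the segment inequality, with constants that depend on $X$. We work instead with the heat semigroup of the drift Laplacian, which need not be symmetric. Parabolic approximation of distance functions is taken from Colding and Naber \cite{CN}, and heat kernel measures replace volume as they do in Bamler's work on Ricci flow \cite{Ba}. The new step is Proposition \ref{galileo}, a pointwise estimate that takes the place of the segment inequality.

The next result extends theorems of Anderson \cite{An} and Yun \cite{Yun}. In \cite{GKW}, part (i) is proved under a bound on $|X|$, and the almost abelian property under a bound on $|X|+|\nabla\operatorname{div}X|$.

\begin{theorem}\label{thmA}
Consider the manifolds satisfying \eqref{curv}, $\diam(M)\le\mathcal D$, and $\Vol(M)\ge\mathcal V$. If $m>4$, assume also that $|X|\le\mathcal C$; otherwise omit $\mathcal C$ below.
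\begin{itemize}
\item[(i)] Their fundamental groups fall into finitely many isomorphism classes.
\item[(ii)] If $\delta\le\delta_0(n,m,\mathcal C,\mathcal D,\mathcal V)$, then $\pi_1(M)$ contains $\Z^k$ with finite index, where $k\le n$ and $k\ne n-1$. If $M$ also admits positive scalar curvature, then $k\le n-2$.
\end{itemize}
\end{theorem}

The range $m\le4$ contains the horizon case. It is singled out by a volume estimate, and some restriction on $m$ is necessary.

\begin{theorem}\label{thmV}
\begin{itemize}
\item[(i)] If \eqref{curv} holds with $m\le4$, then $\Vol(B_r(x))\le C(n)r^n$ whenever $\delta r^2\le1$.
\item[(ii)] If $m>24$, then $S^3$ carries pairs $(g,X)$ with $\Ric_X^m(g)\ge0$, diameter at most $4$, and arbitrarily large volume. For these $m$ and $n\ge6$, both parts of Theorem \ref{thmA} fail if the bound on $X$ is dropped.
\end{itemize}
\end{theorem}

The last theorem holds for every $m$, with no assumption on volume or on $X$. It improves the bound $b_1\le n+m$, proved in \cite[Theorem 1.5]{GKW} for bounded $X$. For $X=0$ and for exact $X$, almost nilpotency is known with a uniform index \cite{KW,DSZZ}.

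\begin{theorem}\label{thmB}
There is $\epsilon_0(N)>0$ such that the following hold if $M$ is closed, satisfies \eqref{curv}, and $\delta\diam(M)^2\le\epsilon_0$.
\begin{itemize}
\item[(i)] $\pi_1(M)$ is almost nilpotent of Hirsch length at most $n$. In particular $b_1(M)\le n$.
\item[(ii)] If $b_1(M)=n$, then $\pi_1(M)\cong\Z^n$, and some smooth map $M\to T^n$ has a regular value with exactly one preimage. Moreover $M$ admits no metric of positive scalar curvature.
\end{itemize}
\end{theorem}

We do not obtain a uniform index in Theorem \ref{thmB} or the best exponent in Theorem \ref{thmS}. We also leave open whether the bound on $X$ in Theorem \ref{thmA} is needed for $4<m\le24$.

Section \ref{sec2} collects comparison results, and Section \ref{sec3} contains the excess estimate. The substitute for the segment inequality is proved in Section \ref{sec4}, and Theorem \ref{thmS} in Section \ref{sec5}. Section \ref{sec6} constructs coordinates for the Euclidean factors of limit spaces. The remaining theorems are proved in Section \ref{sec7}. An appendix verifies that the Li-Yau estimate involves no bound on $X$.

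\section{Comparison Geometry}\label{sec2}

The letter $C$ denotes positive constants depending only on $N$. Condition \eqref{curv} passes to covers. The rescaled manifold $r^{-1}M=(M,r^{-2}g,X)$ satisfies it with $r^2\delta$ in place of $\delta$.

\subsection{Fundamental comparison results}
The drift Laplacian $\Delta_X=\Delta-\nabla_X$ obeys the Bochner inequality \cite[Lemma 4]{KWW}
\begin{equation}\label{bochner}
\begin{split}
\tfrac12\Delta_X|\nabla u|^2-\langle\nabla u,\nabla\Delta_Xu\rangle+\delta|\nabla u|^2&\ge|\hess u|^2+\tfrac1m(\nabla_Xu)^2\\
&\ge\tfrac1N(\Delta_Xu)^2 .
\end{split}
\end{equation}
Let $\rho=d(q,\cdot)$, $H=\Delta\rho$, $\xi=\nabla_X\rho$, and $H_X=H-\xi$. Along a geodesic from $q$ that minimizes on $[0,T]$, \eqref{bochner} gives
\begin{equation}\label{riccati}
H_X'\le-\frac{H^2}{n-1}-\frac{\xi^2}m+\delta\le-\frac{H_X^2}{N-1}+\delta\qquad\text{on }(0,T).
\end{equation}
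Riccati comparison from the two ends of the interval yields
\begin{equation}\label{laplace}
-\frac{N-1}{T-\rho}-\sqrt{N\delta}\le H_X\le\frac{N-1}\rho+\sqrt{N\delta}.
\end{equation}
As usual, the upper bound holds across the cut locus in the barrier sense.

Let $P_t$ be the minimal heat semigroup of $\Delta_X$, that is, the increasing limit of the Dirichlet semigroups of an exhaustion. By the maximum principle, a nonnegative continuous supersolution $U_t$ of the heat equation satisfies $P_tU_0\le U_t$. By \eqref{laplace}, $U_t=\sqrt{\rho^2+2Nt}+\sqrt{N\delta}\,t$ is a supersolution in the barrier sense. Hence
\begin{equation}\label{moment}
P_t\rho\le\sqrt{\rho^2+2Nt}+\sqrt{N\delta}\,t .
\end{equation}
On a domain containing $B_R(q)$, the Dirichlet solution with initial value $1$ is at least $1-U_t/R$. So $P_t1=1$, and $f\mapsto P_tf(x)$ is a probability measure $\mu_{x,t}$. For $\delta t\le1$, taking $q=x$ in \eqref{moment} gives
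\begin{equation}\label{near}
|P_tf-f|\le C\operatorname{Lip}(f)\sqrt t,\qquad\mu_{x,t}(M\setminus B_r(x))\le C\sqrt t/r .
\end{equation}

We use the following inequalities for Lipschitz functions $f$:
\begin{gather}
|\nabla P_tf|\le e^{\delta t}P_t|\nabla f|,\label{grad}\\
e^{-2\delta t}|\nabla P_tf|^2\le\frac{P_t(f^2)-(P_tf)^2}{2t}\le e^{2\delta t}P_t|\nabla f|^2 .\label{poinc}
\end{gather}
For $f\in C_c^\infty(M)$ and arbitrary $X$ they are contained in \cite[Theorem 1.1 (3)--(5)]{W}. Since $P_t1=1$, they extend to Lipschitz functions by smoothing, cutting off, and truncating. Finally, for $f\ge0$ and $0<s<t$, the Li-Yau inequality (Appendix \ref{app}) states that
\begin{equation}\label{harnack}
P_sf(x)\le P_tf(y)\Big(\frac ts\Big)^N\exp\Big(\frac{d(x,y)^2}{2(t-s)}+N\delta(t-s)\Big).
\end{equation}

\subsection{Derived comparison results}
The first consequence is precompactness. Ketterer \cite[Corollary 5.3]{Ke} obtained precompactness under an additional hypothesis involving the vector field.

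\begin{lemma}\label{pack}
If $r\le R$ and $\delta R^2\le K$, then an $r$-separated subset of $B_R(p)$ has at most $C(N,K)(R/r)^{2N}$ points. Thus the manifolds satisfying \eqref{curv} are precompact in the pointed Gromov-Hausdorff topology.
\end{lemma}

\begin{proof}
By \eqref{near} there is $c=c(N,K)\le1$ with $\mu_{x,cr^2}(B_{r/2}(x))\ge\frac12$. For $x\in B_R(p)$, \eqref{harnack} then gives $\mu_{p,2R^2}(B_{r/2}(x))\ge C(N,K)^{-1}(r/R)^{2N}$. The balls $B_{r/2}(x)$ about the points of the subset are disjoint, and $\mu_{p,2R^2}$ has mass one.
\end{proof}

The second is a form of Herbst's concentration estimate.

\begin{lemma}\label{herbst}
If $\varphi\ge0$ is $1$-Lipschitz, $a\ge0$, and $\delta t\le1$, then
\[
-a(\varphi+C\sqrt t)\le\log P_te^{-a\varphi}\le-a(\varphi-C\sqrt t)+e^{2\delta t}a^2t .
\]
\end{lemma}

\begin{proof}
The lower bound follows from Jensen's inequality and \eqref{near}. For $s\le t$, the function $\ell_s=\log P_se^{-a\varphi}\le0$ satisfies $(\partial_s-\Delta_X)\ell=|\nabla\ell|^2\le e^{2\delta t}a^2$, by \eqref{grad}. Thus $e^{2\delta t}a^2s-\ell_s$ is a nonnegative supersolution, and so it is at least $aP_s\varphi$. Now apply \eqref{near}.
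\end{proof}

\section{An Excess Estimate}\label{sec3}

For a $1$-Lipschitz function $b$, set
\[
h_t=P_tb,\qquad w_t=1-e^{-2\delta t}|\nabla h_t|^2 .
\]
By \eqref{grad} and the Cauchy-Schwarz inequality,
\begin{equation}\label{mono}
0\le w_t\le1,\qquad P_sw_t\le w_{s+t}.
\end{equation}
We call $b$ \emph{$\eta$-linear at $z$} if $\delta\le\eta\le1$ and $|\nabla h_2|(z)\ge1-\eta$.

\begin{lemma}\label{small}
If $b$ is $\eta$-linear at $z$, then for $0\le t\le\frac12$ and $0<s\le1$,
\[
P_sw_t(x)\le Cs^{-N}e^{d(x,z)^2}\eta .
\]
\end{lemma}

\begin{proof}
We have $P_{2-t}w_t(z)\le w_2(z)\le6\eta$. Apply \eqref{harnack} between the times $s$ and $2-t$.
\end{proof}

Given \eqref{thin}, let $b_\pm=d(q_\pm,\cdot)-d(q_\pm,p)$. The excess $E=d(q_-,\cdot)+d(q_+,\cdot)-d(q_-,q_+)$ is nonnegative and equals $b_++b_-+E(p)$.

\begin{prop}\label{excess}
Assume \eqref{thin}, and let $\epsilon+L^{-1}+\sqrt\delta\le\eta$, where $\eta$ is small depending on $N$. Then $b_+$ is $C\eta$-linear at some $z\in\overline{B_1(p)}$. For $R\le L/2$ and $t\le4$,
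\[
E+|P_tb_+-b_+|\le Ce^{R^2}\eta^{\frac1{2N+1}}\qquad\text{on }B_R(p).
\]
\end{prop}

\begin{proof}
On $B_{L/2}(p)$, \eqref{moment} gives $P_tb_\pm\le b_\pm+C\eta$. Since $b_++b_-\ge-\epsilon$ on all of $M$, it follows that on this ball
\begin{equation}\label{twoside}
b_+-E-C\eta\le P_tb_+\le b_++C\eta .
\end{equation}
Hence $P_2b_+$ drops by at least $1-C\eta$ along the first unit of a segment from $p$ to $q_+$. This produces $z$. Next, $P_2E(p)\le C\eta$, so on $B_R(p)$ inequalities \eqref{near} and \eqref{harnack} give
\[
E\le P_sE+C\sqrt s\le Ce^{R^2}s^{-N}\eta+C\sqrt s .
\]
Take $s=\eta^{2/(2N+1)}$ and use \eqref{twoside}.
\end{proof}

\section{A Substitute for the Segment Inequality}\label{sec4}

Let $b$ be the linear coordinate on a product $\R\times Y$, and let $\rho$ be the distance from a point where $b=0$. Then $\rho\langle\nabla\rho,\nabla b\rangle=b$. We prove an approximate form of this identity, with $\rho$ smoothed as suggested by Varadhan's formula \cite{V}.

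In this section $b$ is $\eta$-linear at $z$, and
\begin{equation}\label{param}
t=\eta^{\frac1{2N+3}}\le\tfrac12,\qquad\theta=t^{1/4},\qquad A=40/t .
\end{equation}
Fix $o\in B_{10}(z)$, add a constant to $b$ so that $b(o)=0$, and put
\[
\rho=d(o,\cdot),\qquad f=e^{-A\rho},\qquad u_s=P_sf,\qquad\Phi=\sqrt{-4t\log u_t}.
\]
The function $\Phi$ is smooth because $0<u_t<1$. By \eqref{grad},
\begin{equation}\label{loglip}
|\nabla u_s|\le e^{\delta s}Au_s .
\end{equation}

\begin{lemma}\label{varadhan}
On $B_{40}(o)$ we have
\[
|\nabla\Phi|\le e^t,\qquad|\Phi-\rho|\le C\theta,\qquad P_t(\rho f)\le C\theta u_t .
\]
\end{lemma}

\begin{proof}
The first bound is Hamilton's estimate \cite{Ha}. Indeed, \eqref{bochner} applied to $\log u$ gives $(\partial_s-\Delta_X)(|\nabla u|^2/u)\le2\delta|\nabla u|^2/u$. Therefore $-u\log u-se^{-2\delta s}|\nabla u|^2/u$ is a supersolution. It is bounded by \eqref{loglip}, and initially nonnegative. Since $P_s1=1$ it stays nonnegative, and at $s=t$ this says $|\nabla\Phi|\le e^{\delta t}$.

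Lemma \ref{herbst} gives $\Phi(o)^2\le C\sqrt t$, so $\Phi\le\rho+C\theta$ on $B_{40}(o)$. For $x$ in this ball, the same lemma with $a=\rho(x)/2t\le A/2$ gives
\[
u_t(x)\le P_te^{-A\rho/2}(x)\le P_te^{-a\rho}(x)\le\exp\Big(-\frac{\rho(x)^2-C\theta^2}{4t}\Big).
\]
Thus $\Phi\ge\rho-C\theta$. Finally, Jensen's inequality for the probability measure $f\mu_{x,t}/u_t(x)$ shows that
\[
\frac A2\,\frac{P_t(\rho f)}{u_t}\le\log\frac{P_te^{-A\rho/2}}{u_t}\le\frac{\Phi^2-\rho^2+C\theta^2}{4t}\le\frac{C\theta}t .\qedhere
\]
\end{proof}

\begin{prop}\label{galileo}
On $B_{40}(o)$ we have
\[
\big|\Phi\langle\nabla\Phi,\nabla h_t\rangle-h_t\big|\le C(\theta+\sqrt{w_t}).
\]
\end{prop}

\begin{proof}
Let $J_s=h_su_s+2s\langle\nabla h_s,\nabla u_s\rangle$. On a product, $J_s$ solves the heat equation by Galilean invariance. We estimate the defect over short time steps.

Let $k=\lceil12A^2t\rceil$ and $\tau=t/k$. Then $k\le C/t$, $\tau\ge t^2/C$, and $\tau A^2\le\frac1{12}$. For $s+\tau\le t$, \eqref{poinc} and \eqref{loglip} give $P_\tau(u_s^2)-u_{s+\tau}^2\le2e\tau A^2P_\tau(u_s^2)$. Hence
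\begin{equation}\label{revholder}
P_\tau(u_s^2)\le2u_{s+\tau}^2 .
\end{equation}
At a fixed point of $M$, consider the bilinear forms on Lipschitz functions
\begin{align*}
Q_1(\phi,\psi)&=P_\tau\langle\nabla\phi,\nabla\psi\rangle-e^{-2\delta\tau}\langle\nabla P_\tau\phi,\nabla P_\tau\psi\rangle,\\
Q_2(\phi,\psi)&=\frac{P_\tau(\phi\psi)-P_\tau\phi\,P_\tau\psi}{2\tau}-e^{-2\delta\tau}\langle\nabla P_\tau\phi,\nabla P_\tau\psi\rangle .
\end{align*}
By \eqref{grad} and \eqref{poinc}, both satisfy
\[
0\le Q_i(\phi,\phi)\le e^{2\delta\tau}P_\tau|\nabla\phi|^2-e^{-2\delta\tau}|\nabla P_\tau\phi|^2 .
\]
Thus $Q_i(h_s,h_s)\le C(w_{s+\tau}+\delta)$, while $Q_i(u_s,u_s)\le CA^2u_{s+\tau}^2$ by \eqref{loglip} and \eqref{revholder}. Directly from the definitions,
\[
\begin{split}
P_\tau J_s-J_{s+\tau}={}&2sQ_1(h_s,u_s)+2\tau Q_2(h_s,u_s)\\
&-2(s+\tau)(1-e^{-2\delta\tau})\langle\nabla h_{s+\tau},\nabla u_{s+\tau}\rangle .
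\end{split}
\]
The Cauchy-Schwarz inequality for $Q_1$ and $Q_2$, together with $tA=40$, gives $|P_\tau J_s-J_{s+\tau}|\le Cu_{s+\tau}\sqrt{w_{s+\tau}+\delta}$. Summing over the steps,
\begin{equation}\label{tele}
|P_t(bf)-J_t|\le C\sum_{j=1}^kP_{t-j\tau}\big(u_{j\tau}\sqrt{w_{j\tau}+\delta}\,\big).
\end{equation}

Fix $x\in B_{40}(o)$. Lemma \ref{herbst} gives $u_t(x)\ge e^{-A(40+C)}$, and $u_s\le e^{-A(\rho-C)}$ for $s\le t$. So there is $R=R(N)$ such that $u_s\le e^{-A}u_t(x)$ outside $B_R(o)$ for all $s\le t$. Let $s=j\tau$ with $j<k$. By \eqref{revholder},
\[
P_\tau\big(u_s\sqrt{w_s+\delta}\,\big)\le\sqrt2\,u_{s+\tau}\sqrt{P_\tau w_s+\delta}.
\]
On $B_R(o)$, Lemma \ref{small} gives $P_\tau w_s+\delta\le Ct^{-2N}\eta=Ct^3$. The right-hand side is therefore at most $Ct^{3/2}u_{s+\tau}+2e^{-A}u_t(x)$ on all of $M$. Applying $P_{t-s-\tau}$, we find that the $j$th term of \eqref{tele} is at most $Ct^{3/2}u_t(x)$ at $x$. There are at most $C/t$ such terms. Adding the term $j=k$,
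\[
|P_t(bf)-J_t|\le C(\sqrt t+\sqrt{w_t})\,u_t\qquad\text{on }B_{40}(o).
\]
Since $|b|\le\rho$, Lemma \ref{varadhan} gives $|P_t(bf)|\le C\theta u_t$. The result follows because $J_t/u_t=h_t-\Phi\langle\nabla\Phi,\nabla h_t\rangle$.
\end{proof}

\section{The Almost Splitting of a Metric Ball}\label{sec5}

The quantitative Pythagorean theorem takes the form of an approximate triangle inequality for
\[
d_\perp(x,y)=\sqrt{d(x,y)^2-(b(x)-b(y))^2}.
\]

\begin{lemma}\label{pyth}
Let $b$ be $\eta$-linear at $z$, and assume \eqref{param}. Then for all $o,x,y\in B_{10}(z)$,
\[
d_\perp(o,y)\le d_\perp(o,x)+d_\perp(x,y)+C\theta^{1/4}.
\]
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec4}, write $h=h_t$ and $w=w_t$, and work on $B_{40}(o)$. By Lemma \ref{varadhan} and \eqref{near}, $|\Phi^2-h^2-d_\perp(o,\cdot)^2|\le C\theta$. Lemma \ref{varadhan} and Proposition \ref{galileo} give
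\begin{gather*}
|\Phi\nabla\Phi-h\nabla h|^2\le\Phi^2-h^2+C(\theta+\sqrt w),\\
|\langle\Phi\nabla\Phi-h\nabla h,\nabla h\rangle|\le C(\theta+\sqrt w).
\end{gather*}
Put $F=(\Phi^2-h^2+C_1\theta)^{1/2}$ with $C_1=C_1(N)$ large. Then $F^2\ge\theta$, $|F-d_\perp(o,\cdot)|\le C\sqrt\theta$, and
\[
|\nabla F|^2\le1+C\theta^{-1}\sqrt w,\qquad|\langle\nabla F,\nabla h\rangle|\le C\theta^{-1/2}(\theta+\sqrt w).
\]
For constants with $\alpha^2+\beta^2=1$, the function $V=\alpha F+\beta h$ therefore satisfies
\[
|\nabla V|\le1+C\sqrt\theta+C\theta^{-1}\sqrt w .
\]

We remove the last term by smoothing. Multiply $V$ by a $1$-Lipschitz cutoff that equals $1$ on $B_{31}(o)$ and is supported in $B_{40}(o)$. The resulting function $\tilde V$ is $C\theta^{-1}$-Lipschitz, so $|P_t\tilde V-\tilde V|\le C\theta$. On $B_{30}(o)$, \eqref{grad}, \eqref{near}, and Lemma \ref{small} give
\[
|\nabla P_t\tilde V|\le e^t\big(1+C\sqrt\theta+C\theta^{-1}\sqrt{P_tw}+C\theta^{-1}\sqrt t\,\big)\le1+C\sqrt\theta .
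\]
A segment from $x$ to $y$ lies in $B_{30}(o)$, so $|V(x)-V(y)|\le d(x,y)+C\sqrt\theta$. Maximizing over $(\alpha,\beta)$ and squaring, we obtain
\[
\big(d_\perp(o,x)-d_\perp(o,y)\big)^2+\big(b(x)-b(y)\big)^2\le d(x,y)^2+C\sqrt\theta .
\]
This implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Rescale so that $r=1$, and let $\eta=C(\epsilon+L^{-1}+\sqrt\delta)$. We may assume that $\eta$ is small, since otherwise $Y$ can be a point. By Proposition \ref{excess}, $b=b_+$ is $\eta$-linear at a point of $\overline{B_1(p)}$, and $E\le Ct$ on $B_9(p)$. By Lemma \ref{pyth}, $d_\perp$ satisfies the triangle inequality on $B_9(p)$ up to an error $\Psi=C\theta^{1/4}$.

Let $Y$ be the metric graph with vertex set $B_4(p)$ in which distinct vertices with $d_\perp(x,y)\le\sqrt\Psi$ are joined by an edge of length $d_\perp(x,y)+\Psi$. This is a length space. The approximate triangle inequality gives $d_\perp\le d_Y$ on vertices.

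For $x,y\in B_2(p)$, divide a segment from $x$ to $y$ into at most $C/\sqrt\Psi$ pieces $[x_j,x_{j+1}]$ of length at most $\sqrt\Psi$. The plane vectors $(b(x_{j+1})-b(x_j),d_\perp(x_j,x_{j+1}))$ have total length $d(x,y)$. Their sum is no longer than this, so $\sum_jd_\perp(x_j,x_{j+1})\le d_\perp(x,y)$. Thus $d_Y(x,y)\le d_\perp(x,y)+C\sqrt\Psi$. It follows that $\Xi(x)=(b(x),x)\in\R\times Y$ distorts distances in $B_2(p)$ by at most $C\sqrt\Psi$.

Given $(s,y)\in B_1(0,p)$, choose a vertex $x$ within $2\sqrt\Psi$ of $y$. Travel from $x$ a distance $|b(x)-s|<5$ along a segment toward $q_+$ if $b(x)>s$, and toward $q_-$ otherwise. By the excess bound, the endpoint $x'\in B_9(p)$ satisfies $|b(x')-s|\le Ct$ and $d_\perp(x,x')\le C\sqrt t\le\sqrt\Psi$. Hence $d_\perp(p,x')\le d_Y(p,y)+C\sqrt\Psi$, and $d(p,x')\le1+C\sqrt\Psi$. In particular $x'$ is a vertex equal or adjacent to $x$, and $\Xi(x')$ lies within $C\sqrt\Psi$ of $(s,y)$. Both spaces are length spaces, so
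\[
d_{GH}\big(B_1(p),B_1(0,p)\big)\le C\sqrt\Psi\le Ct^{1/32}=C\eta^{\frac1{64N+96}} .\qedhere
\]
\end{proof}

\begin{remark}\label{sharp}
Hyperbolic space with $X=(n-1)\rho\,d\rho$ is the standard example with $\Ric_X^\infty\ge0$ that contains lines and does not split. So $m$ must be finite.

For the exponent, let $n\ge5$ and consider the Ricci-flat Schwarzschild metric $V^{-1}dR^2+Vd\tau^2+R^2g_{S^{n-2}}$, where $V=1-(a/R)^{n-3}$ and $a\to0$. Its projection to $\R^{n-1}$ is $1$-Lipschitz. A straight line at distance $\frac12$ from the origin lifts with total additional length $O(a^{n-3})$. So \eqref{thin} holds with $\epsilon=O(a^{n-3})$ and any $L$, at a point $p$ with $R=\frac12$. If $B_1(p)$ were $o(a)$-close to a product ball, magnifying about $\{R=a\}$ would produce a line in the metric with $a=1$. This contradicts \cite{CG}, because the curvature is nonzero and decays at infinity. Hence the exponent cannot exceed $1/(n-3)$, even when $X=0$.
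\end{remark}

Let $\mathcal M$ be the class of pointed Gromov-Hausdorff limits of sequences satisfying \eqref{curv} with $n,m$ fixed and $\delta_i\to0$. It is closed under rescaling, change of base point, and limits. From now on we pass to subsequences without comment. Convergence of functions is uniform at bounded distance from the base points.

\begin{corollary}\label{limit}
Let $(M_i,p_i)\to(Z,p)$ with $\delta_i\to0$, and let $\gamma$ be a line with $\gamma(0)=p$. Then $Z=\R\times Y$, with $\gamma$ as a fiber. The projection to $\R$ is the limit of functions $b_i=d(q_i,\cdot)-d(q_i,p_i)$, where $d(q_i,p_i)\to\infty$ and $P_tb_i-b_i\to0$ uniformly in $t\le4$.
\end{corollary}

\begin{proof}
Choose $q_\pm\in M_i$ approximating $\gamma(\mp L_i)$, where $L_i\to\infty$ slowly. The functions $b_+$ converge to a function $b$ with $b(\gamma(s))=s$. Proposition \ref{excess} and Lemma \ref{pyth}, applied at each fixed scale, show that $d_\perp$ is a pseudometric on $Z$. Let $Y$ be its metric quotient. Then $x\mapsto(b(x),[x])$ is an isometric embedding. It is onto, since the segments toward $q_\pm$ converge to rays along which $b$ has slope $\mp1$. The last assertion is contained in Proposition \ref{excess}.
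\end{proof}

Suppose that $Z=\R^k\times Y$ and that $\gamma$ lies in $\{0\}\times Y$. The fibers of the new splitting stay at bounded distance from $\gamma$, so their $\R^k$-components are constant. Thus $Y$ itself splits. By Lemma \ref{pack} this process stops, and every $Z\in\mathcal M$ has the form $\R^k\times Y$ with no lines in $Y$. Isometries preserve this decomposition. If they act cocompactly then $Y$ is compact, as in \cite{CG}, since otherwise translates of a ray would converge to a line.

\section{Coordinates on Limit Spaces}\label{sec6}

To obtain bounds in terms of $n$ rather than $N$, we must relate Euclidean factors of a limit to tangent spaces of the manifolds. The first step detects a splitting from data at a single point.

\begin{lemma}\label{gauss}
Let $(M_i,z_i)\to(Z,z)$ with $\delta_i\to0$. Let $\mathbf b_i:M_i\to\R^k$ vanish at $z_i$ and have $1$-Lipschitz components, with $|\nabla P_tb_i^j|(z_i)\to1$ for all $j$ and all $t>0$. If $\mathbf b_i$ converges to a $1$-Lipschitz map $\mathbf b$, then $Z=\R^k\times Y$ and $\mathbf b$ is the projection.
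\end{lemma}

\begin{proof}
Define $h_s$ and $w_s$ from $b_i^j$. For $a\in\R$, the bounded function $U_s=\exp(\sqrt{-1}\,ah_s-a^2s)$ satisfies $(\partial_s-\Delta_X)U=a^2(|\nabla h_s|^2-1)U$. For $t\le1$, Duhamel's formula and \eqref{mono} give
\[
|U_t-P_tU_0|(z_i)\le Ca^2\big(w_t(z_i)+\delta_i\big)\to0 .
\]
By L\'evy's continuity theorem, the law of $b_i^j-h_t(z_i)$ under $\mu_{z_i,t}$ tends to the centered Gaussian of variance $2t$. Also $|h_t(z_i)|\le C\sqrt t$. For $0<r'<r$ it follows that, as $t\to0$,
\[
\liminf_i\mu_{z_i,t}\{\pm b_i^j>r'\}\ge e^{-(r'^2+o(1))/4t}.
\]
On the other hand, Lemma \ref{herbst} with $\varphi=(r-d(z_i,\cdot))_+$ and $a=r/2t$ gives
\[
\mu_{z_i,t}\big(M_i\setminus B_r(z_i)\big)\le e^{-(r^2-o(1))/4t}.
\]
So both sets $\{\pm b_i^j>r'\}$ meet $B_r(z_i)$ for large $i$. Hence $b^j$ takes the values $\pm r$ at distance $r$ from $z$. Letting $r\to\infty$ produces a line $\gamma_j$ through $z$ with $b^j(\gamma_j(s))=s$.

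Write $Z=\R^l\times Y'$ with no lines in $Y'$. Then $\gamma_j$ has a unit direction $v_j\in\R^l$. Sending $s\to\pm\infty$ in $|b^j(x)-s|\le d(x,\gamma_j(s))$ shows that $b^j=\langle v_j,\cdot\rangle$. The $v_j$ are orthonormal because $|\mathbf b(\gamma_j(1))|\le1$.
\end{proof}

The following maps play the role of the harmonic splitting maps of \cite{CC2}.

\begin{prop}\label{coord}
Let $(M_i,p_i)\to(\R^k\times Y,(0,y))$ with $\delta_i\to0$. There are smooth maps $\mathbf h_i:M_i\to\R^k$ with $1$-Lipschitz components, converging to the projection, such that $W_i=\sum_j(1-|\nabla h_i^j|^2)$ has infimum tending to $0$ on $B_1(p_i)$. Whenever $z_i\in B_1(p_i)$ and $W_i(z_i)\to0$, the following hold.
\begin{itemize}
\item[(i)] The Gram matrix of the vectors $\nabla h_i^j(z_i)$ tends to the identity. In particular $k\le n$.
\item[(ii)] If $r_i\to0$, then any limit of the maps $r_i^{-1}(\mathbf h_i-\mathbf h_i(z_i))$ on $(r_i^{-1}M_i,z_i)$ is the projection of a product $\R^k\times Y'$.
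\item[(iii)] If $k=n$, then $Y$ is a point, and $|\mathbf h_i-\mathbf h_i(z_i)|\ge\frac12d(z_i,\cdot)$ on $B_{10}(p_i)$ for large $i$.
\end{itemize}
\end{prop}

\begin{proof}
Let $v$ range over a countable dense set of unit vectors containing the basis $e_j$. Corollary \ref{limit} provides functions $b_i^v\to\langle v,\cdot\rangle$. Put
\[
h_i^j=e^{-2\delta_i}\int_1^2P_sb_i^{e_j}\,ds .
\]
These functions are $1$-Lipschitz, and both $h_i^j$ and $P_2h_i^j$ converge to the $j$th coordinate. So $h_i^j$ is $o(1)$-linear at some point of $B_2(p_i)$. Lemma \ref{small} with $t=0$ gives $P_sW_i(p_i)\to0$ for each $s\le1$. By \eqref{near}, $\inf_{B_1(p_i)}W_i\to0$.

The functions $\phi_i=b_i^v-\sum_jv_jb_i^{e_j}$ are uniformly Lipschitz and converge to $0$. Let $\phi_i'$ be the truncation of $\phi_i$ at the heights $\pm\sigma$. For $1\le s\le2$, \eqref{poinc} gives $|\nabla P_s\phi_i'|\le C\sigma$. The difference $\phi_i-\phi_i'$ vanishes on balls of radius tending to infinity, so $\nabla P_s(\phi_i-\phi_i')\to0$ by \eqref{grad} and \eqref{near}. As $\sigma$ is arbitrary, $\nabla P_s\phi_i\to0$. Therefore $|\nabla\langle v,\mathbf h_i\rangle|\le1+o(1)$ for each $v$, and the operator norm satisfies
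\begin{equation}\label{opnorm}
\|d\mathbf h_i\|\le1+o(1)\qquad\text{on bounded sets.}
\end{equation}
The Gram matrix at $z_i$ has trace tending to $k$, so (i) follows.

The definition of $h_i^j$ and \eqref{grad} give $|\nabla P_sh_i^j-\nabla h_i^j|\le Cs$ for $s\le1$. Together with \eqref{opnorm}, this shows that Lemma \ref{gauss} applies to the rescaled maps. This proves (ii).

Let $k=n$. If $Y$ were not a point, a blow-up at the midpoint of a segment of $Y$ would be a member of $\mathcal M$ with a factor $\R^{n+1}$, contrary to (i). The same applies to $Y'$. Suppose that $x_i$ violates the inequality in (iii). Since $\mathbf h_i$ converges to an isometry, $r_i=d(x_i,z_i)\to0$. By (ii) the rescaled maps also converge to an isometry, a contradiction.
\end{proof}

The degree argument in the next proof follows the one by which Cheeger and Colding \cite{CC2} exclude boundary from noncollapsed Ricci limits.

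\begin{corollary}\label{circle}
If $\R^{n-1}\times Y\in\mathcal M$ and $Y$ is compact, then $Y$ is a point or a circle.
\end{corollary}

\begin{proof}
The interior of any segment $\gamma\subset Y$ is open in $Y$. Otherwise there are points $y_j\notin\gamma$ converging to an interior point. Blowing up at $y_j$ with scale $d(y_j,\gamma)$ gives a space containing a line and a point off that line. This contradicts Proposition \ref{coord}(iii).

Suppose that $Y$ is not a point. Given $y\in Y$, let $\gamma:[0,4\ell]\to Y$ be a segment starting at $y$. If $\gamma$ is not a neighborhood of $y$, choose $y'\in B_\ell(y)\setminus\gamma$. A segment from $y'$ to $\gamma(\ell)$ first meets $\gamma$ at an endpoint, and it is too short to pass through $\gamma(4\ell)$. So $y$ is interior to this segment. Hence $Y$ is a $1$-manifold, and it is a circle or an interval.

If $Y$ is an interval, then the half-space $\{x_n\ge-1\}\subset\R^n$, based at $0$, belongs to $\mathcal M$. Let $F_i:\overline{B_5(p_i)}\to\R^n$ be continuous $\epsilon_i$-approximations realizing this limit. Choose $r_i\to0$ with $\epsilon_i/r_i\to0$. Proposition \ref{coord}, applied to $r_i^{-1}M_i\to\R^n$, gives maps with $r_i\mathbf h_i=F_i+o(r_i)$ on $B_{10r_i}(p_i)$. Using a cutoff, change $F_i$ by $o(r_i)$ so that it equals $r_i\mathbf h_i$ on $B_{5r_i}(p_i)$. By (i) and (iii), $F_i(z_i)$ is a regular value with exactly one preimage. Since $F_i(\partial B_5(p_i))$ misses $B_3(0)$, the map $F_i$ has mod $2$ degree one over $B_3(0)$. But its image omits $-2e_n$, a contradiction.
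\end{proof}

\section{Topological Consequences of Almost Splitting}\label{sec7}

\subsection{A volume estimate}
The Riemannian volume density can grow without bound as a geodesic nears its cut point. For $m\le4$ this growth is integrable.

\begin{proof}[Proof of Theorem \ref{thmV}(i)]
Since $\Ric_X^m$ increases with $m$, we may take $m=4$. By scaling it suffices to treat $\delta\le1$ and $r\le1$.

\emph{Step 1: doubling.} Let $\mathcal A$ be the polar volume density along a geodesic minimizing on $[0,T]$, so that $H=(\log\mathcal A)'$. Put $\phi=T-\rho$. We have $\xi-\phi\xi^2/4\le1/\phi$ and $-\phi H^2\le-2H+1/\phi$. So \eqref{riccati} gives
\[
(\phi H_X)'\le-H+\xi-\frac{\phi H^2}{n-1}-\frac{\phi\xi^2}4+\delta\phi\le-\frac{n+1}{n-1}H+\frac n{(n-1)\phi}+\delta\phi .
\]
Integrate over $[s,t]$, and bound the boundary terms by \eqref{laplace}. With $\nu=\frac n{n+1}$, the result is
\begin{equation}\label{jac}
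\mathcal A(t)\le C\Big(\frac{T-s}{T-t}\Big)^\nu\mathcal A(s)\qquad\text{if }\max\{T/4,\,T-8\}\le s\le t<T .
\end{equation}
Since $\nu<1$, this gives $\int_{T/2}^T\mathcal A\le C\int_{T/4}^{T/2}\mathcal A$ for $T\le8$. Take $T$ to be the smaller of $2r$ and the cut distance, and integrate over directions. We obtain $\Vol(B_{2r}(x))\le C\Vol(B_r(x))$ for $r\le4$.

\emph{Step 2: in Proposition \ref{coord}, the volume average of $W_i$ over $B_1(p_i)$ tends to $0$.} Write $h=h_i^j$ and $b_i^{e_j}=d(q_i,\cdot)-d(q_i,p_i)$. Choose $\sigma_i\to0$ with $|h-b_i^{e_j}|<\sigma_i$ on $B_5(p_i)$. Consider a geodesic from $q_i$ that meets $B_1(p_i)$ before its cut point, and let $T$ be the supremum of the times at which it does so. All of these times lie in $[T-2,T]$, and
\[
\int_{T-2}^T(1-|\nabla h|)\,d\rho\le\int_{T-2}^T(1-\partial_\rho h)\,d\rho\le2\sigma_i .
\]
Split the interval at $T-\sigma_i$ and use \eqref{jac} to find
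\[
\int_{T-2}^T(1-|\nabla h|)\,\mathcal A\,d\rho\le C\sigma_i^{1-\nu}\int_{T-3}^{T-2}\mathcal A\,d\rho .
\]
Integration over directions gives $\int_{B_1(p_i)}(1-|\nabla h|)\,dV\le C\sigma_i^{1-\nu}\Vol(B_5(p_i))$. The claim follows from Step 1.

\emph{Step 3: blow-up.} Suppose that $\Theta(x,r)=r^{-n}\Vol(B_r(x))$ has no uniform bound, and start from a ball where it is large. Whenever there are $x'\in B_{2r}(x)$ and $r'\le r/2$ with $\Theta(x',r')\ge\Theta(x,r)$, pass to that ball. The process stops, because the centers stay in a compact set, on which $\Theta$ tends uniformly to its Euclidean value as $r\to0$. After rescaling we obtain $(M_i,p_i)\to(Z,p)$ with $\delta\le1$ and
\begin{equation}\label{picked}
\begin{gathered}
V_i:=\Vol(B_1(p_i))\to\infty,\\
\Vol(B_s(x))\le V_is^n\quad\text{for }x\in B_2(p_i),\ s\le\tfrac12 .
\end{gathered}
\end{equation}

Let $\mathcal T\subset\mathcal M$ consist of all limits of $(r_j^{-1}Z,x_j)$ with $r_j\to0$ and $x_j\to p$. This class is closed under blow-up at any point. Let $k\le n$ be the largest dimension of a Euclidean factor occurring in $\mathcal T$. If $\R^k\times Y\in\mathcal T$, then $Y$ is a point, since otherwise a further blow-up would enlarge the factor. Fix a sequence $(r_j^{-1}Z,x_j)\to\R^k$ as above.

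By Step 1 there are $c_j\in(0,1)$, independent of $i$, such that balls of radius $r_j$ centered in $B_1(p_i)$ have volume at least $c_jV_i$. Put $s_j=c_j/j$. Choose $i=i(j)$ so large that $c_jV_i\ge j$ and $B_3(p_i)$ is $(r_js_j/j)$-close to $B_3(p)$. Let $M_j'=r_j^{-1}M_{i(j)}$, based at a point $p_j'$ corresponding to $x_j$. Then $M_j'\to\R^k$, and
\[
V_j':=\Vol(B_1(p_j'))\ge c_jV_{i(j)}\ge j .
\]
Apply Proposition \ref{coord} to $M_j'$. By Step 2 there are sets $G_j\subset B_1(p_j')$ with $\Vol(G_j)\ge V_j'/2$ and $\sup_{G_j}W_j\to0$.

If $k=n$, then for large $j$ the map $\mathbf h_j$ is injective on $G_j$, has Jacobian at least $\frac12$ there, and sends $G_j$ into $B_2(0)$. So $\Vol(G_j)\le C$, a contradiction.

Let $k<n$. We claim that for large $j$,
\[
|\mathbf h_j(x)-\mathbf h_j(z)|\ge\tfrac12d(x,z)\qquad\text{if }x,z\in G_j\text{ and }d(x,z)\ge s_j .
\]
For a sequence of violating pairs we must have $d(x,z)\to0$, since $\mathbf h_j$ converges to an isometry. Rescale by this distance. By the choice of $i(j)$, the limit belongs to $\mathcal T$. By Proposition \ref{coord}(ii) and the maximality of $k$, the limit map is an isometry. This proves the claim. Consequently a maximal $s_j$-separated subset of $G_j$ has at most $Cs_j^{-k}$ points. By \eqref{picked},
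\[
\tfrac12V_j'\le CV_{i(j)}s_j^{n-k}\le Cc_j^{-1}V_j's_j=CV_j'/j ,
\]
which is impossible for large $j$.
\end{proof}

The examples for large $m$ adapt the Grushin-type metrics of Pan and Wei \cite{PW} and of Dai, Honda, Pan, and Wei \cite{DHPW}. A thin circle is used to cap off the singular boundary.

\begin{proof}[Proof of Theorem \ref{thmV}(ii)]
Write $m=4\alpha(\alpha+1)$, so that $\alpha>2$. Let $\phi$ be the odd function with $\phi'(r)=\zeta(r)e^{-r^2}$, where $\zeta\ge0$ is an even cutoff, nonincreasing on $[0,\infty)$, supported in $[-1,1]$, and with $\zeta(0)=1$. Put $c=\phi(1)$. For $r\ge0$ we have $-\phi''\ge2r\phi'\ge2\phi\phi'$. For small $\epsilon>0$ define
\begin{gather*}
a(r)=\epsilon\phi(r/\epsilon),\qquad\sigma(r)=\frac{m\epsilon}c+\frac1{c\epsilon}\int_0^ra,\\
B(\sigma)=\cos\sigma\,\sin^{-\alpha}\sigma,\qquad W(\sigma)=\sin^{1/2}\sigma .
\end{gather*}
Let $b=B\circ\sigma$ and $w=W\circ\sigma$ on the interval where $r\ge0$ and $\sigma\le\pi/2$. Then
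\[
g=dr^2+a^2d\vartheta^2+b^2d\psi^2,\qquad X=-m\,d\log w
\]
are smooth on $S^3$. Indeed, $\sigma$ is even at $r=0$, while for $r\ge\epsilon$ the function $a$ is constant and $\sigma'=1$.

The tensor $\Ric_X^m=\Ric-mw^{-1}\hess w$ is diagonal. With $P=\frac d{d\sigma}\log(BW^m)$, its eigenvalues are
\begin{gather*}
\lambda_\vartheta=-\frac{a''}a-P\sigma'',\qquad\lambda_\psi=-\frac{(ab'w^m)'}{abw^m},\\
\lambda_r=\lambda_\vartheta-\Big(\frac{B''}B+m\frac{W''}W\Big)\sigma'^2 .
\end{gather*}
Here $P=(\frac m2-\alpha)\cot\sigma-\tan\sigma\le c/(2\epsilon)$. Thus $\lambda_\vartheta\ge(2-\frac12)\epsilon^{-2}\phi'(r/\epsilon)\ge0$. Next, $B''/B+mW''/W=3\alpha-1-\frac m2<0$, so $\lambda_r\ge0$. Finally, put $S=\sin\sigma$ and $q=\frac m2-\alpha-1$. Then
\[
-ab'w^m=\frac{a^2}{c\epsilon}\big(\alpha S^q-(\alpha-1)S^{q+2}\big),
\]
which is nondecreasing because $q\ge2\alpha-2$. So $\lambda_\psi\ge0$.

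Every point lies within $\pi/2+\epsilon$ of the circle $\{\sigma=\pi/2\}$, whose length is $2\pi c\epsilon$. Hence the diameter is at most $4$. The region $\epsilon\le r\le2\epsilon$ has volume comparable to $\epsilon^{2-\alpha}$, which tends to infinity.

The Hopf action preserves $g$ and $X$. So every lens space $S^3/\Z_j$ of this action occurs with $\Ric_X^m\ge0$, diameter at most $4$, and volume at least $1$. Also, for each $\delta>0$ the Heisenberg nilmanifold has a metric with $\Ric\ge-\delta$ and diameter at most $1$. For small $\epsilon$ its product with $(S^3,g,X)$ has volume at least $1$, and its fundamental group is not almost abelian. Products with flat tori give the higher dimensions.
\end{proof}

\subsection{A Betti number bound}
Given a base point $\tilde p$ in the universal cover, write $\|\gamma\|=d(\gamma\tilde p,\tilde p)$ for $\gamma\in\pi_1(M)$. We recall some standard facts \cite[Chapters 3 and 5]{Gr}. If $\diam(M)\le\mathcal D$, then $S=\{\gamma:\|\gamma\|\le3\mathcal D\}$ generates $\pi_1(M)$, with defining relations of the form $\gamma_1\gamma_2=\gamma_3$ in $S$. The word length satisfies
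\begin{equation}\label{word}
\mathcal D(|\gamma|_S-1)\le\|\gamma\|\le3\mathcal D|\gamma|_S .
\end{equation}
A cover of degree $j$ has diameter at most $2j\mathcal D$.

We also need a theorem of Breuillard, Green, and Tao \cite[Corollary 11.2]{BGT}. \emph{For each $K$ there is $K'$ with the following property. Let $G$ be generated by a finite symmetric set $S\ni1$, and let $A\supset S^{K'}$ be finite with $|A^2|\le K|A|$. Then $G$ has a subgroup $G_1$ of index at most $K'$ and a finite normal subgroup $F\subset G_1$ such that $G_1/F$ is nilpotent of step at most $K'$.}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
Consider counterexamples $M_i$ with diameter $1$ and $\delta_i\to0$. When $\delta_iR^2\le1$, Lemma \ref{pack} shows that $\{\|\gamma\|\le2R\}$ is covered by $K=K(N)$ translates of $A=\{\|\gamma\|\le R\}$. Take $R=3K'$. The theorem above shows that $\pi_1(M_i)$ is almost nilpotent for large $i$. So the nilpotent group $\Gamma_i=G_1/F$ must have Hirsch length greater than $n$.

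This group acts on $\hat M_i=\tilde M_i/F$ with quotient of diameter at most $2K'$. The limit of $\hat M_i$ therefore has a cocompact isometry group. It is the product of $\R^k$ with a compact space, and $k\le n$ by Proposition \ref{coord}. Shrinking the metrics slowly, we arrange that $(\hat M_i,p_i)\to(\R^k,0)$ and $\diam(\hat M_i/\Gamma_i)\to0$.

We now count dimensions, in the manner of Fukaya and Yamaguchi \cite{FY}. The group $\Gamma_i$ has generators moving $p_i$ by $o(1)$. Their commutators of weight at most $K'$ move $p_i$ by at most some $\epsilon_i\to0$. Adjoin these commutators one at a time, from the highest weight down to the generators themselves. This gives a normal series with cyclic factors, at least $n+1$ of which are infinite. So there are subgroups
\[
1=\Gamma_i^0\subset\Gamma_i^1\subset\dots\subset\Gamma_i^{n+1},
\]
each of infinite index in the next, and each generated by elements moving $p_i$ by at most $\epsilon_i$. They converge equivariantly \cite[Section 3]{FY} to closed groups of isometries of $\R^k$. The orbits $O^j$ of $0$ under the limit groups are nested embedded submanifolds.

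Fix $s>0$. The function $\gamma\mapsto d(\gamma p_i,\Gamma_i^jp_i)$ is unbounded on $\Gamma_i^{j+1}$, since the index is infinite and the action is proper. It changes by at most $\epsilon_i$ under right multiplication by a generator, so it takes a value within $\epsilon_i$ of $s$. After left multiplication by an element of $\Gamma_i^j$, this value equals $d(\gamma p_i,p_i)$. In the limit we find a point of $O^{j+1}\setminus O^j$ at distance $s$ from $0$. Thus $O^j$ is not open in $O^{j+1}$, and $\dim O^j<\dim O^{j+1}$. This forces $k\ge n+1$, a contradiction.
\end{proof}

The proof of the equality case begins with a heat flow version of the Bochner argument of Li \cite{Li} and Gallot \cite{Gal}.

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
Normalize the diameter to $1$. Let $\mu$ be the invariant probability measure of $P_t$; its density is constructed in the proof of \cite[Proposition 7.1]{GKW}. By the Fredholm alternative, each class in $H^1(M;\R)$ contains exactly one form $\omega$ for which $\operatorname{div}\omega-\langle X,\omega\rangle$ is a constant $c$. Write $\omega=db$ on $\tilde M$. The function $P_tb-b-ct$ descends to $M$ and solves the heat equation with zero initial value. Hence
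\begin{equation}\label{stationary}
\nabla P_tb=\nabla b .
\end{equation}

Let $\Sigma=\max|\omega|^2$, attained at $x$. By \eqref{grad} and \eqref{stationary}, $P_2(\Sigma-|\omega|^2)(x)\le4\delta\Sigma$. By \eqref{harnack}, $P_1(\Sigma-|\omega|^2)\le C_1\delta\Sigma$ on $M$, where $C_1=C_1(N)$. Integration gives
\[
(1-C_1\delta)\max|\omega|^2\le\int_M|\omega|^2d\mu .
\]
Choose an $L^2(\mu)$-orthogonal basis $\omega_1,\dots,\omega_n$ of these forms, each with squared norm $1-C_1\delta$. Their primitives form a $1$-Lipschitz map $\mathbf b:\tilde M\to\R^n$. At some point $z$ we have $\sum_j|\omega_j|^2\ge n(1-C_1\delta)$, so the Gram matrix there is within $C\delta$ of the identity. Use $z$ as base point, and normalize $\mathbf b(z)=0$.

Let $R=6n+12$. For small $\delta$,
\begin{equation}\label{lower}
|\mathbf b(y)|\ge\tfrac12d(y,z)\qquad\text{whenever }d(y,z)\le R .
\end{equation}
Otherwise, rescale a sequence of counterexamples by $d(y,z)$. Lemma \ref{gauss} applies because of \eqref{stationary}. By Proposition \ref{coord}(iii) the limit map is an isometry, a contradiction.

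The period homomorphism $\varrho(\gamma)=\mathbf b(\gamma z)$ maps $\pi_1(M)$ onto a lattice. Commutators of elements of $S$ lie in its kernel and have norm at most $12$. They are trivial by \eqref{lower}, so $\pi_1(M)$ is abelian.

Suppose that $\mathbf b(y)=0$. Choose $\gamma$ with $d(y,\gamma z)\le1$, so that $|\varrho(\gamma)|\le1$, and write $\gamma$ as a product of elements of $S$. The Steinitz lemma \cite{GrS} says that vectors in $\R^n$ of length at most $3$ and with zero sum can be ordered so that all partial sums have length at most $3n$. Apply it to the periods of the factors together with $-\varrho(\gamma)$. This orders the factors so that all partial products $\gamma_j$ satisfy $|\varrho(\gamma_j)|\le3n+1$. If $\|\gamma_{j-1}\|\le6n+2$, then $\|\gamma_j\|\le R$, and \eqref{lower} gives $\|\gamma_j\|\le6n+2$. By induction $d(y,z)\le R$, and so $y=z$.

Thus $\mathbf b^{-1}(0)=\{z\}$. Hence $\varrho$ is injective, and $0$ is a regular value of the induced map $M\to\R^n/\varrho(\pi_1(M))$ with one preimage. After decreasing $\epsilon_0$, this also applies to the orientable double cover when $M$ is not orientable. A closed oriented manifold with a degree one map to $T^n$ admits no metric of positive scalar curvature, by Schoen and Yau \cite{SY}.
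\end{proof}

\subsection{Applications of the volume estimate}

\begin{proof}[Proof of Theorem \ref{thmA}]
On $M$ and its covers we have
\begin{equation}\label{upper}
\Vol(B_r(x))\le C_2r^n\qquad\text{for }r\le5\mathcal D,
\end{equation}
where $C_2$ depends only on $n,m,\mathcal C,\mathcal D$ and an upper bound for $\delta$. For $m\le4$ this follows from Theorem \ref{thmV}(i) and Lemma \ref{pack}. When $|X|\le\mathcal C$, it follows by integrating the inequality $H\le(n-1)(\rho^{-1}+\sqrt\delta)+2\mathcal C$, a consequence of \cite[Remark 2.2]{GKW}. As in \cite{An}, the translates of a Dirichlet domain by $S$ lie in $B_{5\mathcal D}(\tilde p)$. So $|S|\le C_2(5\mathcal D)^n/\mathcal V$. Only finitely many presentations can occur, which proves (i).

Consider counterexamples $M_i$ to (ii) with $\delta_i\to0$. We may assume that they all have the same group $\Gamma$ and the same generating set $S$. The covers $\tilde M_i$ converge to some $Z\in\mathcal M$, and the actions of $\Gamma$ converge to an isometric action on $Z$. By \eqref{word} this action is proper and cocompact. Hence $Z=\R^k\times Y$ with $Y$ compact and $k\le n$, and $\Gamma$ acts properly and cocompactly on $\R^k$. By Bieberbach's theorem, a subgroup of finite index is finite-by-$\Z^k$. So $\Gamma$ contains a subgroup $\Gamma'\cong\Z^k$ of finite index. This subgroup acts freely on $Z$, and $M_i'=\tilde M_i/\Gamma'$ converges to $Z/\Gamma'$.

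Suppose that $k=n-1$. By Corollary \ref{circle}, $Z/\Gamma'$ is a closed flat manifold of dimension $n-1$ or $n$. In the first case \eqref{upper} gives $\Vol(M_i')\to0$, contrary to hypothesis. In the second case $\pi_1(M_i')=\Z^{n-1}$ surjects onto $\pi_1(Z/\Gamma')$ for large $i$, as always happens when compact length spaces converge to a closed manifold (see \cite{SW}). This is impossible, since the latter group has Hirsch length $n$.

Finally, if $k=n$ then Theorem \ref{thmB}(ii) applies to $M_i'$ for large $i$, so $M_i$ admits no positive scalar curvature. Thus the $M_i$ are not counterexamples.
\end{proof}

\subsection{Applications to the topology of horizons}

\begin{proof}[Proof of Theorem \ref{thmH}]
By \eqref{horizon}, the cross-section satisfies \eqref{curv} with $m=2$. Parts (iii) and (iv) follow from Theorem \ref{thmA}, which places no condition on $X$ for this $m$. Part (ii) and the first assertion of (i) follow from Theorem \ref{thmB}. The fundamental group of a connected sum excluded in (i) contains a nonabelian free group. This follows from van Kampen's theorem for $n\ge3$, and from the classification of surfaces for $n=2$. Such a group is not almost nilpotent.
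\end{proof}

\appendix
\section{A Li-Yau Estimate}\label{app}

Inequality \eqref{harnack} is due to Li and Yau \cite{LY}; see \cite{BQ} for diffusion operators. We repeat their argument to show that it uses only \eqref{bochner} and \eqref{laplace}.

Let $u>0$ solve $\partial_tu=\Delta_Xu$. After an arbitrarily small shift in time, we may assume that $u$ is smooth up to $t=0$. Put $\ell=\log u$, $F=|\nabla\ell|^2-2\partial_t\ell$, and $\Box=\Delta_X+2\nabla_{\nabla\ell}-\partial_t$. Then $\Box\partial_t\ell=0$ and $\Delta_X\ell=-\frac12(F+|\nabla\ell|^2)$. So \eqref{bochner} gives
\[
\Box F\ge\frac{(F+|\nabla\ell|^2)^2}{2N}-2\delta|\nabla\ell|^2\ge\frac{F^2}{2N}+\frac{F|\nabla\ell|^2}N-2N\delta^2 .
\]
Given $a>0$ and a ball, \eqref{laplace} provides a compactly supported radial cutoff $0\le\phi\le1$, equal to $1$ on the ball, with $|\nabla\phi|^2\le a\phi$ and $\Delta_X\phi\ge-a$ in the barrier sense. Suppose that $G=t\phi F$ has a positive maximum on $M\times[0,T]$. At that point, using Calabi's barrier if it is a cut point,
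\begin{align*}
0&\ge\phi\,\Box F-3aF-2F|\nabla\ell|\sqrt{a\phi}-\frac Ft\\
&\ge\frac{\phi F^2}{2N}-\Big((N+3)a+\frac1t\Big)F-2N\delta^2 .
\end{align*}
Multiplying by $2Nt^2\phi$ and solving the quadratic inequality gives $G\le2N(1+(N+3)aT)+2N\delta T$. Let $a\to0$. Since $T$ and the ball are arbitrary,
\[
\partial_t\ell\ge\tfrac12|\nabla\ell|^2-\frac Nt-N\delta .
\]
Integrating along a constant speed segment from $(x,s)$ to $(y,t)$ yields \eqref{harnack}.

\end{document}
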